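# Langlands parameters and intertwining algebras beyond the cuspidal case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\sigma$ be any irreducible representation of a Levi subgroup of a reductive $p$-adic group $G$. We describe the intertwining algebra of the representation induced from the family of unramified twists of $\sigma$, by conditions on poles and residues that are read off in corank one. For $G$ quasi-split symplectic or orthogonal and $\sigma$ tempered, we express this algebra through the Langlands parameter $(\psi,\epsilon)$. The main step is an exact formula for the order of every pole of the standard intertwining operators.

&nbsp;

Let $F$ be a non-archimedean local field whose residue field has $q$ elements, and let $G$ be the group of $F$-points of a connected reductive group. Let $P=MU$ be a parabolic subgroup, $X$ the torus of unramified characters of $M$, and $M^1$ their common kernel. Put $B=\mathbb C[X]$, let $K$ be its field of fractions, and write $b_m(\chi)=\chi(m)$. If $(\sigma,E)$ is an irreducible smooth representation of $M$, then $M$ acts on $E_B=E\otimes B$ by $\sigma(m)\otimes b_m$. We study the algebra
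$$\mathcal A=\operatorname{End}_G(i_P^GE_B),$$
where $i_P^G$ is normalized induction. Its elements need not be $B$-linear.

When $\sigma$ is cuspidal, the modules over $\mathcal A$ form a Bernstein block. For symplectic and orthogonal groups, Heiermann related $\mathcal A$ to an affine Hecke algebra [H1] and then expressed it through the Langlands parameter of $\sigma$ [H2, 5.2]. Solleveld [S] studied $\mathcal A$ for all reductive groups. See [AFMO] and [N] for the parallel theory of types. All of this work assumes that $\sigma$ is cuspidal.

Our aim is to remove that assumption. Theorem **2.4** describes $\mathcal A$ for every $G$ and every irreducible $\sigma$, in terms of corank one data. The main result, Theorem **5.2**, makes the description explicit for all tempered parameters $(\psi,\epsilon)$ of quasi-split symplectic and orthogonal groups. In general the algebra is no longer an affine Hecke algebra, and it depends on $\epsilon$.

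To pass from the first theorem to the second, one needs the exact denominator of the standard intertwining operator. For generic representations this is the inverse of an $L$-function, as Casselman and Shahidi conjectured and Luo [L] proved for classical groups. Theorem **4.1** gives the denominator for all tempered representations: each change of sign of $\epsilon$ removes an explicit set of poles. For discrete series, the related question of reducibility was settled by Muić [Mu].

The description by residues is modelled on Ginzburg, Kapranov and Vasserot [GKV]. Kang, Kashiwara and Kim [KKK] use renormalized intertwining operators in a similar way for quantum affine algebras. Bounding poles from above by factoring the operator is the method of [MW] and [L].

As in [H2], the explicit results use Arthur's classification. We list what we need in **1.3** and refer to [AGIKMS] for its status. Section **2** does not use it. We give no formula in terms of parameters for non-tempered $\sigma$; for $\mathrm{GL}_n$ that is the problem studied in [D]. For non-quasi-split orthogonal groups, **4.1** and **5.2** remain conditional (see **5.5**).

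&nbsp;

**1.** Outside section **2**, $F$ has characteristic $0$, and $H$ runs through one Witt tower of quasi-split groups $\mathrm{Sp}(2n)$, $\mathrm{SO}(2n+1)$ or $\mathrm O(2n)$. We write $\times$ and $\rtimes$ for parabolic induction, and $\nu=|\det|$. For a parameter $\phi$ of a general linear group, $\phi^{(2)}$ is $\mathrm{Sym}^2\phi$ if $H$ is odd orthogonal, and $\wedge^2\phi$ otherwise.

**1.1** Let $\rho$ be unitary cuspidal, and let $x\le y$ be real with $y-x\in\mathbb Z$. The symbol $\Delta=[x,y]_\rho$ denotes the segment $\{\rho\nu^x,\dots,\rho\nu^y\}$, with left end $x$ and right end $y$. It also denotes the irreducible subrepresentation of $\rho\nu^y\times\dots\times\rho\nu^x$ and the parameter of that representation. Thus $\Delta^\vee=[-y,-x]_{\rho^\vee}$ and $[-c,c]_\rho=\rho\otimes S_{2c+1}$. The *line* of $\Delta$ is $\rho\nu^{x+\mathbb Z}$. It is *centred* if $2x\in\mathbb Z$.

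Put $\langle[x,y],[x',y']\rangle=1$ if the two segments lie on the same line and $x\le x'\le y\le y'$, and $0$ otherwise. The number $\langle\Delta,\Delta'\rangle$ is the order of the pole of $L(s,\Delta\otimes\Delta'^\vee)$ at $0$.

For a multisegment $\mathfrak m=\sum\Delta_i$, let $\tau(\mathfrak m)$ be the unique generic irreducible subquotient of $\prod\Delta_i$. It depends only on the cuspidal support, and it is the whole product if no two segments are linked [Z].

**1.2** Let $\pi=\pi(\psi,\epsilon)$ be an irreducible tempered representation of $H$. A centred line is *good* if its segments $[-c,c]_\rho$ are self-dual of the same type as $\psi$. It is *bad* if they are self-dual of the other type. On a given line, $m(c)$ denotes the multiplicity of $[-c,c]_\rho$ in $\psi$. It is $0$ if the line is not centred.

The *levels* of a good line are the numbers $c\ge0$ with $m(c)>0$. The character $\epsilon$ gives each of them a sign $\epsilon(c)$. If the line contains $\rho\nu^{1/2}$, we add the level $-\frac12$, with sign $+1$. A *sign change* is a pair $c<c'$ of consecutive levels on a good line with $\epsilon(c)\ne\epsilon(c')$.

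Put
$$\Lambda(s,\phi)=L(s,\phi\otimes\psi)L(2s,\phi^{(2)}),\qquad \Lambda^+(s,\phi)=L(1+s,\phi\otimes\psi)L(1+2s,\phi^{(2)}).$$

**1.3** We use three known facts. In them, $\tau$ is an irreducible tempered representation of a general linear group, with parameter $\phi$.

**(L1)** [Ar, §§1.5, 2.4] The representation $\tau\rtimes\pi$ is the direct sum of the $\pi(\psi\oplus\phi\oplus\phi^\vee,\epsilon')$, where $\epsilon'$ extends $\epsilon$. If $\tau$ is self-dual, the normalized self-intertwining operator acts on these summands by a fixed constant times $\prod\epsilon'(\phi')$. The product runs over the irreducible summands $\phi'$ of $\phi$ on good lines, with multiplicity.

**(L2)** [At1], [At2, §3], [AGIKMS, App. C] Let $\xi=\rho\nu^c$ with $c>0$. If $\pi\hookrightarrow\xi^k\rtimes\pi'$, then $k\le m(c)$, and $k\le m(c)-1$ if $(c-1,c)$ is a sign change. If $c$ is a level and $(c-1,c)$ is not a sign change, then $\pi\hookrightarrow\xi^{m(c)}\rtimes\pi^\circ$. Here $\pi^\circ$ is obtained by moving all summands of level $c$ to level $c-1$, keeping their sign. They disappear if $c=\frac12$.

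**(L3)** [Ar, 2.3.1] The composite of the standard operators $\tau\nu^s\rtimes\pi\to\tau^\vee\nu^{-s}\rtimes\pi\to\tau\nu^s\rtimes\pi$ is a positive constant times
$$\frac{\Lambda(s,\phi)\,\Lambda(-s,\phi^\vee)}{\Lambda^+(s,\phi)\,\Lambda^+(-s,\phi^\vee)}.$$
For $\tau\nu^s\times\tau'$, the same holds with $L(s,\phi\otimes\phi'^\vee)$ and $L(1+s,\phi\otimes\phi'^\vee)$ in place of $\Lambda$ and $\Lambda^+$ [Sh].

**1.4** Call $\mathfrak m$ *nonpositive* if all its segments $[x,y]$ satisfy $x+y\le0$. Fix a good line and $z>0$ on it. Let $n_z(\mathfrak m)$ be the multiplicity of $\rho\nu^{-z}$ in the support of $\mathfrak m$, minus that of $\rho\nu^z$. For nonpositive $\mathfrak m$, this is the number of segments on the line whose *range* contains $z$. The range of $[x,y]$ is the interval
$$(y^*,-x],\qquad y^*=\max(y,-y-1).$$
Define
$$n(\mathfrak m,\pi)=\sum_{\text{sign changes }(c,c')}\ \ \min_{z=c+1,\dots,c'}n_z(\mathfrak m).\tag{1}$$
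For one segment, this counts the sign changes with $y^*\le c<c'\le-x$. It is not additive in $\mathfrak m$.

For tempered $\phi$, let $\Theta(s,\phi)$ be the polynomial in $q^{-s}$ with constant term $1$ that vanishes to order $n(\phi\nu^s,\pi)$ when $\operatorname{Re}s<0$, and nowhere else.

**1.5** Let $\ell(\mathfrak m,\psi)$ and $\ell^+(\mathfrak m,\psi)$ be the orders of the poles of $\Lambda(s,\mathfrak m)$ and $\Lambda^+(s,\mathfrak m)$ at $0$. The Clebsch–Gordan formula gives
$$\ell(\mathfrak m,\psi)=\sum_i\ell(\Delta_i,\psi)+\sum_{i<j}\langle\Delta_i,\Delta_j^\vee\rangle,\qquad \ell([x,y],\psi)=\sum_{|y|\le c\le-x}m(c)+\kappa([x,y]).\tag{2}$$
Here $\kappa([x,y])=1$ if the line is bad and $0\le y\le-x$, and it is $0$ otherwise. To get $\ell^+(\Delta,\psi)$, use $\Delta\nu$ in the sum over $c$ and $\Delta\nu^{1/2}$ in $\kappa$.

If $\mathfrak m$ is nonpositive, then $\ell^+(\mathfrak m^\vee,\psi)=0$. So $\ell(\mathfrak m,\psi)$ is the order of vanishing of $\gamma(s,\mathfrak m\otimes\psi)\gamma(2s,\mathfrak m^{(2)})$ at $0$. Hence, among nonpositive multisegments,
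$$f(\mathfrak m,\pi):=\ell(\mathfrak m,\psi)-n(\mathfrak m,\pi)$$
depends only on the cuspidal support of $\mathfrak m$.

&nbsp;

**2.** In this section $F$, $G$ and the irreducible representation $\sigma$ are arbitrary. For a parabolic subgroup $Q$ with Levi factor $M$, put $I_Q=i_Q^GE_B$. This is a free $B$-module. Let $\Sigma(Q)$ be the set of reduced roots of $A_M$ in $Q$, and put $\Sigma(Q'|Q)=\Sigma(Q)\cap\Sigma(\overline{Q'})$.

**2.1** We use the standard operators $J_{Q'|Q}$ of [W, IV]. They are rational on $X$. Testing on functions supported in the open cell shows that they vanish nowhere.

If $\Sigma(Q'|Q)=\{\alpha\}$, the operator is induced from an operator $J_\alpha$ for the Levi subgroup $M_\alpha$. It depends only on $z_\alpha=b_{h_\alpha}$, where $h_\alpha$ generates $(M\cap M_\alpha^1)/M^1$. The composite $j_\alpha=J_{-\alpha}J_\alpha$ is a nonzero rational function of $z_\alpha$.

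Let $D_\alpha$ be the least polynomial in $z_\alpha$, with constant term $1$, such that $D_\alpha J_\alpha$ is regular. Put
$$R_{Q'|Q}=\prod_{\alpha\in\Sigma(Q'|Q)}D_\alpha\cdot J_{Q'|Q}:I_Q\to I_{Q'},\qquad g_\alpha=D_\alpha D_{-\alpha}j_\alpha\in B.$$
The product formula for the $J$ gives
$$R_{Q''|Q'}R_{Q'|Q}=\prod g_\alpha\cdot R_{Q''|Q},\tag{3}$$
where the product runs over $\alpha\in\Sigma(Q'|Q)\cap\Sigma(Q'|Q'')$.

Let $Y$ be a prime divisor of $X$, with local ring $\mathcal O_Y$. We say that $Y$ is *parallel* to $\alpha$ if $z_\alpha$ is constant on $Y$. This happens for at most one pair $\pm\alpha$, and all other $g_\alpha$ are units of $\mathcal O_Y$. So $R_{Q'|Q}$ is nonzero modulo $Y$. It is invertible over $\mathcal O_Y$ unless $Y$ is parallel to a root in $\Sigma(Q'|Q)$.

**2.2** Let $\Gamma$ be the finite group of transformations $\gamma(\chi)=\chi_0\cdot w\chi$ of $X$, where $w\in N_G(M)/M$ and $w\sigma\simeq\sigma\otimes\chi_0$. We call $w$ the linear part of $\gamma$.

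Choose such an isomorphism and a representative of $w$. Left translation then gives a $G$-isomorphism $\lambda_\gamma:I_Q\to I_{wQ}$ with $\lambda_\gamma b={}^\gamma b\,\lambda_\gamma$. Up to units of $B$, the $\lambda_\gamma$ multiply as in $\Gamma$ and carry $R_{Q'|Q}$ to $R_{wQ'|wQ}$. Put
$$A_\gamma=R_{P|wP}\lambda_\gamma\in\mathcal A,\qquad|\gamma|=\#\Sigma(P|wP).$$
By (3), $A_\gamma A_{\gamma'}$ is a unit of $B$ times $\prod g_\alpha\cdot A_{\gamma\gamma'}$. The product runs over the $\alpha\in\Sigma(wP)$ that are negative for both $P$ and $ww'P$.

Suppose that $r\ne1$ in $\Gamma$ fixes a prime divisor $Y$ pointwise. Its linear part fixes a hyperplane, so it lies in the centralizer of a subtorus of codimension one in $A_M$. It is therefore a reflection $s_\alpha$ coming from some $M_\alpha$. It follows that $Y=\{z_\alpha=c\}$ for a constant $c$, and that $r$ is unique. We write $r=r_Y$.

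Take $Q$ and $Q'=s_\alpha Q$ adjacent along $\alpha$. We call $Y$ a *wall* if $R_{Q|Q'}\lambda_r$ is scalar modulo $Y$. This is a condition in $M_\alpha$. It says that, for $\chi\in Y$, the leading coefficient of the standard self-intertwining operator of the representation of $M_\alpha$ induced from $\sigma\otimes\chi$ is scalar.

**2.3 Lemma:** *Let $r\neq1$ fix $Y$ pointwise, and let $\gamma\in\Gamma$. Then $A_\gamma$ and $A_{r\gamma}$ are proportional modulo $Y$ if and only if $Y$ is a wall.*

*Proof:* After exchanging $\gamma$ and $r\gamma$ if necessary, $wP$ and $P$ lie on the same side of the hyperplane of $\alpha$. Choose $Q$ on that side too. By (3), up to units of $\mathcal O_Y$,
$$A_\gamma=R_{P|Q}\cdot R_{Q|wP}\lambda_\gamma,\qquad A_{r\gamma}=R_{P|Q}\cdot(R_{Q|Q'}\lambda_r)\cdot R_{Q|wP}\lambda_\gamma .$$
The operators $R_{P|Q}$ and $R_{Q|wP}$ are invertible over $\mathcal O_Y$. ∎

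For a wall $Y$, choose $k_{Y,\gamma}\in\mathcal O_Y^\times$ with $A_{r_Y\gamma}\equiv k_{Y,\gamma}A_\gamma$ modulo $Y$. Let $p_\alpha\in B$ be a reduced equation for the union of the walls parallel to $\alpha$, and put $p_\gamma=\prod_{\alpha\in\Sigma(P|wP)}p_\alpha$.

**2.4 Theorem:** *(i) We have $\mathcal A\subset\operatorname{Hom}_G(I_P,I_P\otimes_BK)=\bigoplus_{\gamma\in\Gamma}KA_\gamma$.*

*(ii) An element $\sum f_\gamma A_\gamma$ lies in $\mathcal A$ if and only if both of the following hold. The $f_\gamma$ are regular except for simple poles along walls. For every wall $Y$ and every $\gamma$, the function $f_\gamma+k_{Y,\gamma}f_{r_Y\gamma}$ is regular along $Y$.*

*(iii) The $B$-module $\mathcal A$ is free. It has a basis $(T_\gamma)_{\gamma\in\Gamma}$ with*
$$T_\gamma\in p_\gamma^{-1}A_\gamma+\sum_{|\gamma'|<|\gamma|}KA_{\gamma'}.$$

*Proof:* We use Dedekind's lemma: nonzero maps that are semilinear for distinct homomorphisms from $B$ to a field are linearly independent.

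(i) The $A_\gamma$ are independent by Dedekind's lemma, so it suffices to bound the dimension by $\#\Gamma$. By Frobenius reciprocity, the space consists of the $M$-maps from the Jacquet module of $I_P$ to $E\otimes K$. Filter this Jacquet module by the geometric lemma, and consider the piece indexed by $w$.

Suppose that $w$ does not normalize $M$, and put $L=M\cap wMw^{-1}$. By second adjointness, a map from this piece is an $L$-map $w(V\otimes B)\to V'\otimes K$. Here $V$ and $V'$ are Jacquet modules of $E$, and so have finite length.

The subspaces $\mathfrak a_M$ and $w\mathfrak a_M$ of $\mathfrak a_L$ are distinct and have the same dimension. Hence there is $a\in A_L$ with $w^{-1}aw\in M^1$ and $a\notin M^1$. Some nonzero complex polynomial in $a$ kills the source. On the target, the eigenvalues of $a$ are constant multiples of $b_a$, so that polynomial is invertible. The map is therefore zero.

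Suppose that $w$ normalizes $M$. The piece is then compactly induced from $wE|_{M^1}$, and its contribution is $\operatorname{Hom}_{M^1}(wE,E)\otimes K$. By Clifford theory, its dimension is the number of $\chi_0$ with $w\sigma\simeq\sigma\otimes\chi_0$. The sum of these numbers is $\#\Gamma$.

(ii) An element $\Phi=\sum f_\gamma A_\gamma$ lies in $\mathcal A$ exactly when $\Phi(I_P)\subset I_P\otimes\mathcal O_Y$ for every prime divisor $Y$. Fix $Y$, and suppose that $\Phi$ has this property.

For $b\in B$, the element $\Phi b-{}^{\gamma'}b\,\Phi$ has it too, and its coefficients are $({}^\gamma b-{}^{\gamma'}b)f_\gamma$. Fix $\gamma$. If $\gamma'\gamma^{-1}$ does not fix $Y$ pointwise, we can choose $b$ so that ${}^\gamma b-{}^{\gamma'}b$ is a unit of $\mathcal O_Y$. If $\gamma'=r_Y\gamma$, we can make it a uniformizer, by taking ${}^\gamma b=z_\alpha$.

Eliminate all $\gamma'\ne\gamma$ in this way, and recall that $A_\gamma$ is nonzero modulo $Y$. We find that $f_\gamma$ has at most a simple pole along $Y$, and no pole if $r_Y$ does not exist.

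For coefficients with at most simple poles, the condition at $Y$ is $\sum\operatorname{res}_Y(f_\gamma)A_\gamma\equiv0$ modulo $Y$. By Dedekind's lemma it splits into one condition for each pair $\{\gamma,r_Y\gamma\}$. Now apply **2.3**.

(iii) Let $Q,Q'$ be adjacent along $\alpha$. On each wall $Y$ parallel to $\alpha$, the operator $R_{Q'|Q}$ is a regular multiple of $\lambda_{r_Y}$. These walls are disjoint. So there are $u_Y\in B$ such that
$$T_{Q'|Q}=p_\alpha^{-1}\Big(R_{Q'|Q}-\sum_Yu_Y\lambda_{r_Y}\Big)$$
maps $I_Q$ into $I_{Q'}$.

Let $T_\gamma$ be $\lambda_\gamma$ followed by these operators along a minimal gallery from $wP$ to $P$. When we expand the product, one term is $p_\gamma^{-1}A_\gamma$. In every other term, moving the reflections to the right folds the gallery into a shorter one. So $T_\gamma$ has the stated form.

Now let $\Phi\in\mathcal A$, and take $\gamma$ of maximal length with $f_\gamma\ne0$. If $f_\gamma$ has a pole along $Y$, then $f_{r_Y\gamma}\ne0$ by (ii), so $|r_Y\gamma|\le|\gamma|$. This forces the hyperplane of $\alpha$ to separate $P$ from $wP$. Indeed, otherwise a minimal gallery from $P$ to $s_\alpha wP$ would fold into a shorter one from $P$ to $wP$. Hence $p_\gamma f_\gamma\in B$. Subtract $p_\gamma f_\gamma T_\gamma$ from $\Phi$ and repeat. ∎

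&nbsp;

**3.** We return to the groups of section **1** and collect some facts about orders of poles. Until **3.2**, $\pi$ is any irreducible representation of $H$.

**3.1** For irreducible representations $\tau,\tau'$ of general linear groups, consider the standard operators
$$J(\tau,\pi):\tau\nu^s\rtimes\pi\to\tau^\vee\nu^{-s}\rtimes\pi,\qquad J(\tau,\tau'):\tau\nu^s\times\tau'\to\tau'\times\tau\nu^s.$$
Let $d(\cdot,\cdot)\ge0$ be the order of the pole at $s=0$. Let $\underline d(\cdot,\cdot)$ be minus the order of the pole of the inverse operator, so that $\underline d\le d$. The sum $\underline d(\tau,\pi)+d(\tau^\vee,\pi)$ is the order of the pole of the scalar composite of the two standard operators. Also $d(\tau,\tau')=d(\tau'^\vee,\tau^\vee)$.

The operators are functorial, and they factor along galleries. Let $\tau$ be a subquotient of $\prod\tau_i$, and $\pi$ a subquotient of $\prod\tau'_j\rtimes\pi_0$, with all factors irreducible. Then
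$$d(\tau,\pi)\le\sum_id(\tau_i,\pi)+\sum_{i<j}d(\tau_i,\tau_j^\vee),\tag{4}$$
$$d(\tau,\pi)\le d(\tau,\pi_0)+\sum_j\big(d(\tau,\tau_j')+d(\tau,\tau_j'^\vee)\big).\tag{5}$$
Likewise $d(\tau,\tau')$ is subadditive in each variable. The opposite inequalities hold for $\underline d$. If $\tau_1\times\tau_2$ is irreducible, solving the factorization for $J(\tau_2,\pi)$ gives
$$d(\tau_1\times\tau_2,\pi)\ge\underline d(\tau_1,\pi)+\underline d(\tau_1,\tau_2^\vee)+d(\tau_2,\pi).\tag{6}$$

**3.2** For segments, [MW, I.6.3] and (L3) give $d(\Delta,\Delta')=\langle\Delta,\Delta'\rangle$. They also give $\underline d(\Delta,\Delta')=\langle\Delta,\Delta'\rangle-1$ if the segments are linked, and $\underline d=d$ if they are not. In particular, for cuspidal $\xi$, the number $d(\Delta,\xi)$ is $1$ if $\xi$ is the right end of $\Delta$, and $0$ otherwise.

Let $\pi$ be tempered and $\Delta=[x,y]$. Then:

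- If $x+y>0$, then $d(\Delta,\pi)=0$, because the integral converges.
- If $x+y<0$, then $\underline d(\Delta,\pi)=\ell(\Delta,\psi)-\ell^+(\Delta,\psi)$, by the previous case and (L3).
- If $x+y=0$, then $d(\Delta,\pi)=\underline d(\Delta,\pi)=\ell(\Delta,\psi)$. This follows from (L3), because on the imaginary axis $J$ is a scalar multiple of a unitary operator.

**3.3** The case $P=Q$ of the next lemma is due to Kang, Kashiwara, Kim and Oh [KKKO]; see [LM] for $p$-adic groups. The ambient group is $H$ or a general linear group.

**Lemma:** *Let $P,Q$ have Levi factor $M$, and let $\sigma$ be an irreducible representation of $M$. Let $P_1=M_1U_1\supset P$ and $Q_2=M_2U_2\supset Q$ satisfy $M_1\cap M_2=M$ and $P\cap M_i=Q\cap M_i$ for $i=1,2$. Assume that either $P=Q$, or $\overline U_1\subset Q_2$ and $J_{Q|P}$ is regular at $\sigma$ along the unramified characters of $M_1$.*

*Let $0\ne V\subset i_{P\cap M_1}^{M_1}\sigma$ and $V'\subsetneq i_{Q\cap M_2}^{M_2}\sigma$ be subrepresentations. Then $J_{Q|P}(i_{P_1}V)\not\subset i_{Q_2}V'$.*

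*Proof:* Choose $v\in V$ with $v(1)\ne0$. For $\varphi\in C_c^\infty(\overline U_1)$, let $\Phi\in i_{P_1}V$ be supported on $P_1\overline U_1$, with $\Phi(\bar u)=\varphi(\bar u)v$. The operator $J_{Q|P}$ integrates over $U'=U_Q\cap\overline U_P$, which lies in $\overline U_1\cap U_2$.

Let $m\in M_2$ and $u\in U'$ satisfy $um\in P_1\overline U_1$. Then $m$ lies in the open cell $(P\cap M_2)(\overline U_1\cap M_2)$ of $M_2$. If $P=Q$, this is the usual description of $M_2\cap P_1\overline U_1$. If $\overline U_1\subset Q_2$, write $um=p\bar u$; then $p\in Q_2$, and we project to $M_2$.

So $(J_{Q|P}\Phi)|_{M_2}$ is supported in that cell. On $\overline U_1\cap M_2$ it is
$$\bar u\mapsto\int_{U'}\varphi(u\bar u)\,du\cdot v(1).$$
The integrals have compact support, so they agree with the rational continuation. As $\varphi$ varies, we obtain all of $C_c^\infty(\overline U_1\cap M_2)\,v(1)$. These functions generate $i_{Q\cap M_2}^{M_2}\sigma$, because $\sigma$ is irreducible. ∎

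**3.4 Corollary:** *If $\beta$ and $\tau_1\times\tau_2$ are irreducible, then $d(\beta,\tau_1\times\tau_2)=d(\beta,\tau_1)+d(\beta,\tau_2)$. The same holds in the first variable. For tempered $\tau,\tau'$, the denominator of $J(\tau,\tau')$ is therefore $L(s,\phi\otimes\phi'^\vee)^{-1}$.*

*Proof:* Apply **3.3** with $P=Q$ and $\sigma=\tau_1\otimes\beta\otimes\tau_2$. Take for $V$ the image of the leading coefficient of $J(\beta,\tau_1)$, and for $V'$ the kernel of that of $J(\beta,\tau_2)$. The composite of the two leading coefficients is then nonzero. ∎

**3.5** Let $S$ be a set of cuspidal representations with positive exponents. Call an irreducible $\pi_2$ *$S$-reduced* if no $\xi\otimes\pi'$ with $\xi\in S$ occurs in its Jacquet modules. Every irreducible $\pi$ has an embedding
$$\pi\hookrightarrow\beta\rtimes\pi_2$$
with $\beta$ irreducible and supported in $S$, and $\pi_2$ irreducible and $S$-reduced. To find one, take $\beta$ of maximal degree.

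**Proposition:** *For any such embedding and any irreducible $\tau$ supported in $S^\vee$, we have $d(\tau,\pi)=d(\beta,\tau^\vee)$.*

*Proof:* We first show that $d(\xi^\vee,\pi_2)=0$ for $\xi\in S$. If there were a pole, its leading coefficient would give a nonzero map from the Jacquet module of $\xi^\vee\rtimes\pi_2$ to $\xi\otimes\pi_2$. This map kills the piece given by the open cell, since the integral is entire there. No other piece of the geometric lemma has first factor $\xi$, because $\xi\not\simeq\xi^\vee$ and $\pi_2$ is $S$-reduced. This is a contradiction.

Since $S\cap S^\vee=\emptyset$, inequality (4) gives $d(\tau,\pi_2)=0$. For the same reason $d(\tau,\beta)=0$. Now $J(\tau,\pi)$ is the restriction of
$$J(\beta,\tau^\vee)\circ\big(J(\tau,\pi_2)\circ J(\tau,\beta)\big),$$
and the operator in parentheses is regular.

Apply **3.3** to $\sigma=\tau\otimes\beta\otimes\pi_2$. In the usual coordinates, $P$ is the chamber $e_1>e_2>0$ and $Q$ is the chamber $e_2>-e_1>0$. The groups $M_1$ and $M_2$ correspond to the roots $e_2$ and $e_1+e_2$, so $\overline U_1\subset Q_2$. Take $V=\tau\otimes\pi$, and let $V'$ come from the kernel of the leading coefficient of $J(\beta,\tau^\vee)$. The lemma shows that this leading coefficient does not kill the image of $\tau\rtimes\pi$. ∎

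Taking $S=\{\xi\}$, we see that $d(\xi^\vee,\pi)$ is the largest $k$ for which there is an embedding $\pi\hookrightarrow\xi^k\rtimes\pi'$.

&nbsp;

**4.** In this section $\pi=\pi(\psi,\epsilon)$ is tempered. We write $d(\mathfrak m,\pi)$ for $d(\tau(\mathfrak m),\pi)$.

**4.1 Theorem:** *For every nonpositive multisegment $\mathfrak m$,*
$$d(\mathfrak m,\pi)=\ell(\mathfrak m,\psi)-n(\mathfrak m,\pi).$$
*In particular, let $\tau$ be tempered with parameter $\phi$. Then the operator*
$$\Lambda(s,\phi)^{-1}\,\Theta(s,\phi)^{-1}\,J(\tau,\pi)$$
*is entire and nowhere zero.*

The second statement follows from the first when $\operatorname{Re}s\le0$, and from convergence when $\operatorname{Re}s>0$. We prove $d\le f$ in **4.2** and **4.3**, and $d\ge f$ in **4.4**–**4.6**.

**4.2** Let $\mathfrak m$ be a single segment $\Delta=[x,y]$. For $c>0$, (L2) and **3.5** give
$$d(\rho\nu^{-c},\pi)\le m(c),\quad\text{and}\quad d(\rho\nu^{-c},\pi)\le m(c)-1\ \text{ if }(c-1,c)\text{ is a sign change}.\tag{7}$$
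If the line is not centred, cut $\Delta$ into cuspidal representations. Then (4), (7) and **3.2** give $d(\Delta,\pi)=0$, for every segment on that line.

Let the line be centred and $y<0$. Suppose first that every sign change $(c,c')$ counted by $n(\Delta,\pi)$ has $c'=c+1$. Then (4) and (7) give $d\le f$.

Otherwise, take one with $c'>c+1$. By (L2), $\pi\hookrightarrow(\rho\nu^{c'})^{m(c')}\rtimes\pi^\circ$. Since $c'>|y|$, inequality (5) gives $d(\Delta,\pi)\le d(\Delta,\pi^\circ)$. Also $f(\Delta,\pi^\circ)=f(\Delta,\pi)$. We conclude by induction on $\dim\psi$.

If $y\ge0$, cut $\Delta$ into $[x,-y-1]$ and $[-y,y]$. The cross term in (4) is zero. The function $f$ is additive for this cut, by **1.5** and because $[-y,y]$ has empty range. The previous case and **3.2** now give $d\le f$.

**4.3** Let $\mathfrak m$ be arbitrary. Both $d$ and $f$ depend only on the support. Among the nonpositive multisegments with this support, choose one that maximizes the sum of the squares of the lengths of the ranges on good lines.

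Suppose that two segments on one good line have linked ranges, that is, $y_1^*<y_2^*\le-x_1<-x_2$. Replace them by $[x_2,y_1]$ and $[x_1,y_2]$, dropping the second if it is empty. The new multisegment is nonpositive and has the same support. Its two ranges are the union and the intersection of the old ones, which contradicts maximality.

So any two nonempty ranges on a line are nested or separated by a gap. The minimum in (1) is then the number of ranges that contain $(c,c']$. Hence
$$f(\mathfrak m,\pi)=\sum_if(\Delta_i,\pi)+\sum_{i<j}\langle\Delta_i,\Delta_j^\vee\rangle.\tag{8}$$
Now (4) and **4.2** give $d\le f$.

**4.4** For the opposite inequality, we enlarge $\mathfrak m$ and $\pi$ until most of the operators involved are invertible up to a scalar.

Fix an integer $l_0$ larger than the absolute value of every exponent in $\mathfrak m$ and $\psi$. On each line, let $I=[l',l]$ be the segment formed by all exponents in $[-l_0,l_0]$. On a centred line, $l'=-l$.

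We define three moves $(\mathfrak m,\pi)\to(\mathfrak m',\pi')$. For each there is a number $k$ with
$$d(\mathfrak m',\pi')\le d(\mathfrak m,\pi)+k,\qquad f(\mathfrak m',\pi')\ge f(\mathfrak m,\pi)+k.$$
So the inequality $d\ge f$ for the new pair implies it for the old one.

*First move.* Extend a segment $[x,y]$ of $\mathfrak m$ to $[x',y]\subset I$, by adjoining $\Delta'=[x',x-1]$. The move is allowed if
$$n(\mathfrak m+\Delta',\pi)=n(\mathfrak m,\pi)+n(\Delta',\pi).$$
By (2), (4) and **4.2**, we can take $k=f(\Delta',\pi)+\sum_i\langle\Delta',\Delta_i^\vee\rangle$.

*Second move.* Let $c<l$ be a level of a good line on which no segment of $\mathfrak m$ has left end $-c$. Assume one of the following:

- $c\ge0$, and $c$ is not the lower member of a sign change;
- $(c,c')$ is a sign change, and $n_z\le n_{c+1}$ for some $z$ with $c+1<z\le c'$.

Move the $a=m(c)$ summands of level $c$ to level $c+1$, keeping their sign. If $c=-\frac12$, create instead $a=1$ summand of level $\frac12$, with sign $+1$.

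Put $\xi=\rho\nu^{c+1}$. We claim that $\pi'\hookrightarrow\xi^a\rtimes\pi$. If $c+1$ is not a level of $\pi$, this is (L2). Otherwise put $a'=m(c+1)$. By (L2), $\pi\hookrightarrow\xi^{a'}\rtimes\pi^\circ$ and $\pi'\hookrightarrow\xi^{a+a'}\rtimes\pi^\circ$, with the same $\{\xi\}$-reduced $\pi^\circ$. By the geometric lemma, $\xi^{a+a'}\rtimes\pi^\circ$ has only one irreducible subrepresentation. This proves the claim.

By (5), we can take for $k$ the product of $a$ and the number of segments on the line with $|y|=c+1$. By (2), $\ell$ increases by exactly $k$. No minimum in (1) increases.

*Third move.* Suppose that every segment of $\mathfrak m$ has left end $l'$. Let $[-c,c]_\rho$ occur in $\psi$, with $c<l$. If its line is good, assume that $m(c)\ge3$ and that $l$ is a level. By (L1), $\pi=[-c,c]_\rho\rtimes\pi_1$, and $\pi'=[-l,l]_\rho\rtimes\pi_1$ is irreducible.

The representation $\pi'$ is a subquotient of $\prod_{c<z\le l}(\rho\nu^z\times\rho\nu^{-z})\rtimes\pi$. By (5), we can take for $k$ the number of segments with $|y|>c$ on the line of $[-c,c]_\rho$, plus the same number for the dual line. Again $\ell$ increases by $k$, and the sign changes stay the same.

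Every move increases $\dim\mathfrak m+\dim\psi$. The exponents stay bounded, the number of segments is constant, and at most one summand is created on each line. So we may assume that no move is possible.

**Lemma:** *If no move is possible, then:*

*(a) every segment of $\mathfrak m$ has left end $l'$;*

*(b) on a good line, every level $c$ with $0\le c<l$ is the lower member of a sign change;*

*(c) for $0\le c<l$, we have $m(c)\le2$ on good lines and $m(c)=0$ on the other lines.*

*Proof:* Suppose that (a) fails on some line. Let $x>l'$ be the largest left end on that line, and put $z=1-x$. The first move with $\Delta'=[-z,-z]$ is allowed, except in one situation. In that situation there is a sign change $(c,c')$ with $c<z\le c'$ and $c'>c+1$, for which the minimum in (1) is attained only at $z$.

If $z=c+1$, the first move is allowed with $\Delta'=[-c',-z]$. If $z>c+1$, then $-c>x$ is not a left end, and the second move is allowed at $c$. This proves (a).

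Now the second move gives (b). In particular, $l$ is a level whenever there is a level $\geq 0$. The third move then gives (c). ∎

**4.5** Assume (a), (b) and (c). Then $\tau=\prod\Delta_i$ is irreducible. The ranges on each line are nested, so (8) holds. Write $\Delta_i=[l',y_i]$.

Let $\mathcal E$ be the set of levels $c<l$, on all good lines, with $m(c)=2$. By (L1),
$$\pi\subset\prod_{c\in\mathcal E}[-c,c]\rtimes\pi_0,$$
where $\pi_0$ is tempered and its parameter $\psi_0$ is $\psi$ with these pairs removed. The representations
$$A=\prod_{c\in\mathcal E}[-l,-c-1],\qquad C=\prod_{c\in\mathcal E}[-l,c]$$
are irreducible.

There is a surjection $A\times\prod[-c,c]\to C$. To see this, order $\mathcal E$ increasingly on each line. The segment $[-c,c]$ commutes with $[-l,-c'-1]$ for $c'>c$, and $[-l,-c-1]\times[-c,c]$ maps onto $[-l,c]$.

By **3.3** with $P=Q$, the resulting map $A\rtimes\pi\to C\rtimes\pi_0$ is nonzero. Let $\tilde\pi$ be an irreducible quotient of its image. It is a subquotient of $C\rtimes\pi_0$ and a quotient of $A\rtimes\pi$. By the MVW involution [AG, §2], it also embeds in $A^\vee\rtimes\pi$.

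Let $k_i$ be the number of $c\in\mathcal E$ on the line of $\Delta_i$ with $c<|y_i|$. Applying (5) to the cuspidal support of $A$ gives
$$d(\tau,\tilde\pi)\le d(\tau,\pi)+\sum_ik_i.\tag{9}$$

Next, replace each $\Delta_i$ with $y_i\ge0$ by the full segment $I_i=[l',l]$. Call the resulting irreducible product $\tilde\tau$. It is a subquotient of $\prod_{y_i\ge0}[y_i+1,l]\times\tau$.

We have $d([y_i+1,l],\tilde\pi)=0$, by (5) applied to $C\rtimes\pi_0$ and by **3.2**. The cross terms between the adjoined segments vanish. So (4) gives
$$d(\tilde\tau,\tilde\pi)\le d(\tau,\tilde\pi)+\#\{(i,j)\text{ on dual lines}:\ y_i\ge0,\ y_i+y_j<0\}.\tag{10}$$

Let $\tau_-$ be the product of the $\Delta_j$ with $y_j<0$. Let $S$ be the set of all cuspidal representations with exponent in $(0,l_0]$. By **3.5** and **3.4**, $d(\tau_-,\tilde\pi)=\sum_{y_j<0}d(\Delta_j,\tilde\pi)$.

On dual lines, $\underline d(I_i,I_j^\vee)=\underline d(I_i,\Delta_j^\vee)=1$. Also, on dual lines, $\langle\Delta_i,\Delta_j^\vee\rangle=1$ exactly when $y_i+y_j\ge0$. Apply (6) to $\tilde\tau$, and combine the result with (9) and (10). We get
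$$d(\tau,\pi)\ge\sum_{y_i\ge0}\underline d(I_i,\tilde\pi)+\sum_{y_j<0}d(\Delta_j,\tilde\pi)-\sum_ik_i+\sum_{i<j}\langle\Delta_i,\Delta_j^\vee\rangle .$$

By (8), it remains to prove two inequalities for each segment $\Delta=[l',y]$ of $\mathfrak m$, with its number $k$:
$$\underline d(I,\tilde\pi)\ge f(\Delta,\pi)+k\quad\text{if }y\ge0,\qquad d(\Delta,\tilde\pi)\ge f(\Delta,\pi)+k\quad\text{if }y<0.\tag{11}$$

On a line that is not centred, the right side is $0$. Then (11) follows from (5) for $\underline d$, (L3) and **4.2**.

Let the line be centred, and let $v$ be the number of elements of $\mathcal E$ on it. By (b) and (c),
$$f(\Delta,\pi)+k=m(l)+\kappa(\Delta)+v-\eta.$$
Here $\eta=1$ if $y<0$ and $-y-1$ is the lower member of a sign change, and $\eta=0$ otherwise. We bound the left sides of (11) by (5) for $\underline d$, applied to $C\rtimes\pi_0$, and by **3.2**.

If $y\ge0$, then $\underline d(I,\pi_0)=m(l)+\kappa(\Delta)$. For $c\in\mathcal E$ on the line, $\underline d(I,[-l,c])=0$ and $\underline d(I,[-c,l])=1$. This gives (11).

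Let $y<0$. For $c\in\mathcal E$ on the line, $\underline d(\Delta,[-l,c])=1$. Moreover $\underline d(\Delta,[-c,l])$ is $-1$ if $c=-y-1$, and $0$ otherwise. Finally, by (2),
$$\underline d(\Delta,\pi_0)=\ell(\Delta,\psi_0)-\ell^+(\Delta,\psi_0)$$
is $m(l)-1$ if $-y-1$ is a level of $\pi_0$, and $m(l)$ otherwise. This includes the level $-\frac12$, which comes from $\kappa(\Delta\nu^{1/2})$. Altogether,
$$d(\Delta,\tilde\pi)\ge m(l)+v-\eta',$$
where $\eta'=1$ if $-y-1$ is a level of $\pi$, and $\eta'=0$ otherwise.

By (b), $\eta'=\eta$ in all cases but one. The exception is $y=-\frac12$ on a good line where $-\frac12$ is not the lower member of a sign change.

**4.6** In the remaining case, $\Delta=[-l,-\frac12]$ and $k=0$. We may assume that the line has a positive level, since otherwise $f(\Delta,\pi)=0$.

Let $\beta$ be irreducible and supported in $S$. No element of $S$ is linked to $[\frac12,l]$. So subadditivity of $d$ and superadditivity of $\underline d$ show that $d(\beta,[\frac12,l])$ is the multiplicity of $\rho\nu^{1/2}$ in the support of $\beta$. By **3.5**, for any irreducible $\pi'$, the number $d(\Delta,\pi')$ is this multiplicity for any embedding $\pi'\hookrightarrow\beta\rtimes\pi_2$ with $\pi_2$ $S$-reduced.

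Let $c_1$ be the smallest positive level. Its sign is $+1$. Repeated use of (L2) gives
$$\pi\hookrightarrow\beta_1\rtimes\pi_1,\qquad \beta_1=(\rho\nu^{c_1})^{m(c_1)}\times\dots\times(\rho\nu^{1/2})^{m(c_1)},$$
where $\pi_1$ is obtained by deleting the level $c_1$. We have $f(\Delta,\pi)=m(c_1)+f(\Delta,\pi_1)$.

The pair $(\Delta,\pi_1)$ satisfies (a), (b) and (c). Either its line has no positive level, or $-\frac12$ is the lower member of a sign change. In both cases $d(\Delta,\pi_1)\ge f(\Delta,\pi_1)$: trivially in the first, and by **4.5** in the second.

Choose $\pi_1\hookrightarrow\beta_2\rtimes\pi_2$ as in **3.5**. Then $\tilde\pi\hookrightarrow A^\vee\times\beta_1\times\beta_2\rtimes\pi_2$. Hence $\tilde\pi\hookrightarrow\beta\rtimes\pi_2$ for some irreducible subquotient $\beta$ of $A^\vee\times\beta_1\times\beta_2$, and $\beta$ is supported in $S$. Counting the occurrences of $\rho\nu^{1/2}$, we get
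$$d(\Delta,\tilde\pi)\ge m(c_1)+d(\Delta,\pi_1)\ge f(\Delta,\pi).$$
This completes the proof of (11), and of Theorem **4.1**. ∎

&nbsp;

**5.** Let $G$ be a quasi-split group $\mathrm{Sp}(2n)$, $\mathrm{SO}(2n+1)$ or $\mathrm{SO}(2n)$. Let
$$M=\mathrm{GL}_{k_1}(F)\times\dots\times\mathrm{GL}_{k_h}(F)\times H^\circ,\qquad\sigma=\tau_1\otimes\dots\otimes\tau_h\otimes\pi^\circ,$$
with $\sigma$ irreducible and tempered. Here $H^\circ\ne\mathrm{SO}(1,1)$ is the identity component of a group $H$ as in section **1**. Let $\pi=\pi(\psi,\epsilon)$ be an irreducible representation of $H$ containing $\pi^\circ$, and let $\phi_i$ be the parameter of $\tau_i$. The group $P$ is any parabolic subgroup with Levi factor $M$.

By twisting and conjugating, we arrange two things. First, $\tau_i=\tau_j$ whenever $\tau_j$ is an unramified twist of $\tau_i$ or of $\tau_i^\vee$. Second, $\tau_i$ is self-dual whenever $\tau_i^\vee$ is an unramified twist of it. These operations change $P$ but not the algebra $\mathcal A$.

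**5.1** Write $\chi=\prod\nu^{s_i}$. Let $t_i$ be the number of unramified characters that fix $\tau_i$, and put
$$t=\prod t_i,\qquad Z_i=q^{-t_is_i},\qquad B_\psi=\mathbb C[Z_1^{\pm1},\dots,Z_h^{\pm1}].$$
Let $K_\psi$ be the field of fractions of $B_\psi$. Let $W_\psi$ be the stabilizer of $\sigma$ in $N_G(M)/M$. It acts on $B_\psi$ by permuting and inverting the $Z_i$.

For negative indices put $\phi_{-i}=\phi_i^\vee$, $s_{-i}=-s_i$, $Z_{-i}=Z_i^{-1}$ and $e_{-i}=-e_i$. Up to positive multiples, the roots are among the $e_i-e_j$ (with $i\ne\pm j$) and the $e_i$. Define
$$N_{e_i-e_j}=\frac1{L(1+s_i-s_j,\phi_i\otimes\phi_j^\vee)},\qquad N_{e_i}=\frac1{L(1+s_i,\phi_i\otimes\psi)\,L(1+2s_i,\phi_i^{(2)})\,\Theta(s_i,\phi_i)},$$
with $\Theta$ as in **1.4**. Put $N_w=\prod_{\alpha\in\Sigma(P|wP)}N_\alpha$.

The *walls* of $\operatorname{Spec}B_\psi$ are the following divisors:

- $Z_i=Z_j$, for $i\ne\pm j$ and $\phi_i\simeq\phi_j$;
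- $Z_i=\zeta$, for $\zeta=\pm1$ and $\phi_i$ self-dual, subject to one condition. Let $\phi_i\nu^{s_i}$ be the twist with $Z_i=\zeta$. Every irreducible summand of it that lies on a good line and has odd multiplicity must occur in $\psi$.

Each wall $Y$ is fixed by a reflection $s_Y\in W_\psi$.

**5.2 Theorem:** *The $N_\alpha$ belong to $B_\psi$, and*
$$\operatorname{End}_G(i_P^GE_B)\simeq\mathrm M_t(\mathcal H).$$
*Here $\mathcal H$ is the subalgebra of $K_\psi\rtimes W_\psi$ formed by the elements $\sum f_ww$ such that*

*(i) each $f_w/N_w$ is regular except for simple poles along walls;*

*(ii) $f_w+f_{s_Yw}$ is regular along $Y$, for every wall $Y$ and every $w$.*

*The algebra $\mathcal H$ is a free $B_\psi$-module of rank $\#W_\psi$.*

*Remark:* Let $\alpha$ be simple for $P$ and parallel to a wall. Put $s=s_\alpha$ and $c=N_{-\alpha}/p_\alpha$, with $p_\alpha$ chosen in $B_\psi$. Then $T=c\,(s-1)$ lies in $\mathcal H$, and
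$$T\,(T+c+{}^sc)=0,\qquad bT-T\,{}^sb=c\,({}^sb-b)\quad(b\in B_\psi).$$

Suppose that $\sigma$ is cuspidal. Then the levels have no gaps and their signs alternate, so $\Theta$ cancels all zeros but the last on each good line. With $a_i,a_{i-}$ as in [H2], we get
$$N_{e_i}=\big(1-q^{-t_i(a_i+1)/2}Z_i\big)\big(1+q^{-t_i(a_{i-}+1)/2}Z_i\big),$$
where a factor is omitted if its integer is $-1$. For a suitable choice of $p_\alpha$, the function $c+{}^sc$ is then constant. We recover the parameters $q^{t_i}$ and $q^{t_i(a_i+a_{i-})/2+t_i}$ of [H2, 5.2]. (When $t_i>1$, relation (iii) of that theorem must be read for $b\in B_\psi$.)

The dependence on $\epsilon$ already appears for $M=\mathrm{GL}_1(F)\times\mathrm{SO}(7)$, with $\tau_1=1$ and $\psi=S_2\oplus S_4$. For $\epsilon=(+,+)$,
$$N_{e_1}=(1+q^{-1/2}Z)(1-q^{-1/2}Z)(1-q^{-3/2}Z)(1-q^{-5/2}Z).$$
For $\epsilon=(-,-)$, the second factor is absent. So $\mathcal H$ fails to be a matrix algebra over exactly four points of its centre in the first case, and over three in the second. An affine Hecke algebra of rank one has at most two such points.

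**5.3** Put $G^+=\mathrm O(2n)$ if $G=\mathrm{SO}(2n)$, and $G^+=G$ otherwise. Define $I_Q^+$ like $I_Q$, using $G^+$ and $\pi$.

Let $X(\sigma)$ be the stabilizer of $\sigma$ in $X$. It has order $t$, and its ring of invariants in $B$ is $B_\psi$. Let $W^+$ be the group of signed permutations $w$ with $\phi_{w(i)}\simeq\phi_i$ for all $i$. Our normalization of $\sigma$ gives
$$\Gamma=X(\sigma)\rtimes W_\psi\ \subset\ \Gamma^+:=X(\sigma)\rtimes W^+.$$

**Lemma:** *The $\lambda_\gamma$ for $\gamma\in\Gamma^+$ can be defined on the $I_Q^+$ so that $\lambda_\gamma\lambda_{\gamma'}=\lambda_{\gamma\gamma'}$. For suitable Haar measures, we also have $\lambda_\gamma J_{Q'|Q}=J_{wQ'|wQ}\lambda_\gamma$.*

*Proof:* Represent permutations by permutation matrices. Represent the $i$-th change of sign by an element $\dot s_i\in G^+$ that exchanges the $i$-th isotropic subspace with its dual, and acts on $\mathrm{GL}_{k_i}$ by the involution preserving the standard pinning. In the odd orthogonal case, let $\dot s_i$ act by $(-1)^{k_i}$ on the space of $H$.

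The $\dot s_i$ commute with each other and with $H$, and $\dot s_i^2=\pm1\in\mathrm{GL}_{k_i}$. Together with the permutation matrices, they generate a finite product $\widetilde W$ of wreath products.

Fix a Whittaker functional on each $\tau_i$, the same for equal $\tau_i$. Choose the isomorphisms in **2.2** to respect these functionals and to be the identity on $\pi$. By uniqueness of Whittaker functionals, we get an action of $X(\sigma)\rtimes\widetilde W$. In it, $\dot s_i^2$ acts by a sign. Twist the action by the character of $\widetilde W$ that is trivial on permutations and sends $\dot s_i$ to a square root of this sign. The action then factors through $\Gamma^+$.

For the last assertion, choose Haar measures on the root groups that are permuted by the finite group $\widetilde W$. ∎

As a representation of $G$, the module $I_Q^+$ is either $I_Q$, or the sum of $I_Q$ and one translate of it. The group $\Gamma$ consists of the $\gamma$ for which $\lambda_\gamma$ respects the summand $I_Q$. Since $I_Q$ generates $I_Q^+$ under $G^+$, we may compute denominators, and test whether an operator is scalar, on $I_Q^+$.

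**5.4** *Proof of Theorem* **5.2**: For $\alpha=e_i$, put $\Lambda_\alpha=\Lambda(s_i,\phi_i)$ and $\Lambda_\alpha^+=\Lambda^+(s_i,\phi_i)$. For $\alpha=e_i-e_j$, use the two $L$-functions at the end of (L3).

By (L3), $j_\alpha=a_\alpha a_{-\alpha}$, where $a_\alpha$ is a positive constant times $\Lambda_\alpha/\Lambda_\alpha^+$. We take the same constant for $\alpha$ and $-\alpha$, so that the family $(a_\alpha)$ is $\Gamma^+$-equivariant. By **5.3** and the product formula, the operators
$$\mathcal N_\gamma=\prod_{\alpha\in\Sigma(P|wP)}a_\alpha^{-1}\cdot J_{P|wP}\,\lambda_\gamma$$
satisfy $\mathcal N_\gamma\mathcal N_{\gamma'}=\mathcal N_{\gamma\gamma'}$. So **2.4**(i) embeds $\mathcal A$ in $K\rtimes\Gamma$.

By **3.4** and **4.1**, $D_\alpha a_\alpha$ is a unit of $B$ times $N_\alpha$. Hence
$$A_\gamma\in B^\times N_w\,\mathcal N_\gamma,\qquad g_\alpha\in B^\times N_\alpha N_{-\alpha}.$$
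The zeros and poles of $N_\alpha$ and of $N_{-\alpha}$ lie in opposite open half-planes, and $g_\alpha$ is regular. So $N_\alpha$ is regular. It is invariant under $X(\sigma)$, and therefore lies in $B_\psi$.

We now find the walls in the sense of **2.2**. A divisor fixed by a reflection of $\Gamma^+$ lies over $Z_i=Z_j$ with $\phi_i\simeq\phi_j$, or over $Z_i=\pm1$ with $\phi_i$ self-dual.

In the first case it is a wall, because $\tau_i\times\tau_i$ is irreducible. In the second case, (L1) shows that the operator is scalar exactly when $\prod\epsilon'(\phi')$ does not depend on $\epsilon'$. This is the condition in **5.1**. A scalar operator respects the summand $I_P$, so the reflection then lies in $\Gamma$. Thus the walls of **2.2** are the components of the inverse images of the walls of **5.1**.

All $N_\alpha$ are units along the walls. So the $\mathcal N_\gamma$ are regular and invertible there. By **2.3**, $\mathcal N_{r_Y}$ is a scalar $\eta_Y$ modulo $Y$. We have $\eta_Y=\pm1$, because $r_Y^2=1$, and $\eta_Y$ is constant on $\Gamma^+$-orbits.

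We can make every $\eta_Y$ equal to $1$. Consider one class of equal $\tau_i$. It gives at most three orbits of walls, lying over $Z_i=Z_j$, over $Z_i=1$ and over $Z_i=-1$. We may multiply $\mathcal N_\gamma$ by any of the following $1$-cocycles of $W^+$ with values in $B_\psi^\times$:

- the sign of the permutation induced on the class;
- $-1$ raised to the number of coordinates of the class whose sign is changed;
- $Z^{\mu-w\mu}$, where $\mu$ is half the sum of the $e_i$, $i>0$, in the class.

On the three orbits, these multiply $\eta_Y$ by $(-1,1,1)$, $(1,-1,-1)$ and $(1,1,-1)$ respectively. They do not affect the other classes. So a suitable product makes every $\eta_Y$ equal to $1$.

Now $\mathcal N_{r_Y\gamma}\equiv\mathcal N_\gamma$ modulo $Y$. By **2.4**(ii), $\mathcal A$ is the set of $\sum f_\gamma\gamma\in K\rtimes\Gamma$ satisfying (i) and (ii), written with $\Gamma$ and the walls of $X$.

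Finally, $\mathcal A$ contains
$$B\rtimes X(\sigma)\simeq\operatorname{End}_{B_\psi}(B)\simeq\mathrm M_t(B_\psi).$$
In this matrix algebra, $e=t^{-1}\sum_{\chi\in X(\sigma)}\chi$ is a diagonal matrix unit. So $\mathcal A\simeq\mathrm M_t(e\mathcal Ae)$.

We have $e(K\rtimes\Gamma)e=(K_\psi\rtimes W_\psi)e$. The element $\sum f_ww\,e$ has coefficient $f_w/t$ at every $\gamma$ above $w$. Since $X\to\operatorname{Spec}B_\psi$ is étale, it follows that $e\mathcal Ae\simeq\mathcal H$.

The walls are stable under $X(\sigma)$, so we may take $p_\gamma=p_w$ in $B_\psi$. By **2.4**(iii), the filtration of $\mathcal H$ by length has associated graded module $\bigoplus_wB_\psi\,p_w^{-1}N_w\,w$. Hence $\mathcal H$ is free of rank $\#W_\psi$. ∎

**5.5** *Remark:* We used the assumption that the group is quasi-split only to have (L1)–(L3). So **4.1** and **5.2** hold for every orthogonal group for which these three statements are available. For non-quasi-split groups, (L2) is expected to follow by the same method as in the quasi-split case (see [CCW, §4]), but we do not prove it here. Theorem **2.4** applies to these groups unconditionally.

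&nbsp;
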